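\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\like}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Ths}{\Theta^*}
\newcommand{\Thh}{\widehat\Theta}

\title{A Short Proof of the Error Bound for Sparse Bernoulli Autoregression with Many Lags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of an approximately sparse parameter tensor from one trajectory of a multivariate Bernoulli process with $p$ lags. Pandit, Sahraee-Ardakan, Amini, Rangan and Fletcher bounded the error of the $\ell_1$-regularized maximum likelihood estimator by proving restricted strong convexity of the likelihood. We give a short proof of their theorem that avoids this step. Their stability condition bounds the $\ell_1$ norm of each slice of the true tensor, the estimator inherits such a bound, and the penalty then absorbs the whole fluctuation of the design. The only probabilistic result we quote is Hoeffding's lemma. The same proof shows that a number of samples linear in the sparsity and logarithmic in the number of parameters suffices for consistency.
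\end{abstract}

\section{Introduction}

Neural spike trains, activity in social networks and many other signals are sequences of binary vectors whose law at each time depends on the recent past. The multivariate Bernoulli process (MBP) models them by making each of $N$ coordinates fire with a probability determined by a linear function of the last $p$ states. The model has $N^2p$ parameters, often far more than the number $n$ of samples. One therefore assumes that about $s$ parameters matter and adds an $\ell_1$ penalty to the negative log-likelihood.

Pandit et al.~\cite{PSA19} proved that this estimator has squared error of order $s\log(N^2p)/n$, plus an approximation term, for any number of lags. Most of their work goes into restricted strong convexity (RSC) on a cone-like set. They bound the ergodicity coefficient of the $p$-step chain through a decomposition of the Kullback--Leibler divergence, and convert it into mixing coefficients for the inequality of~\cite{KR08}. They then make that inequality uniform by a metric entropy estimate and apply the general theorem of~\cite{NRWY12}. This note proves their theorem without any of these steps.

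\subsection{Key contributions}

The main observation is that RSC is not needed. Let $\Delta_i$ be the estimation error in the parameters of coordinate $i$. Replacing the sample Gram matrix by its mean, entry by entry, costs about $\sqrt{\log(N^2p)/n}\,\sum_i\norm{\Delta_i}_1^2$. The stability condition of~\cite{PSA19} and the optimality of the estimator keep every $\norm{\Delta_i}_1$ bounded. The cost is therefore at most a multiple of $\sqrt{\log(N^2p)/n}\,\norm{\Delta}_1$, and the penalty pays for it.

Only scalar averages of products of two bits then have to concentrate. This follows by running two copies of the process with the same random numbers. Since we follow single coordinates and not blocks of $p$ states, the case $p>1$ is no harder than $p=1$.

The resulting bound is also stronger. The stability hypothesis is weaker, the mixing factor disappears from the sample size, and the sample complexity is linear in $s$ instead of cubic. Whether the cubic dependence could be removed was left open in~\cite{PSA19}.

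\subsection{Previous work}

The single-lag MBP was analyzed by Hall et al.~\cite{HRW19}. The authors of~\cite{PSA19} later extended their results to other discrete processes~\cite{PSA20}.

The tools used below are known separately. Absorbing a squared $\ell_1$ tolerance into the penalty is a device of Loh and Wainwright~\cite{LW12}, who impose a side constraint on the $\ell_1$ norm. Closest to our setting, Mark et al.~\cite{MRW19} combine such a tolerance with a constraint on each row, for a single-lag MBP with missing events. Their sample size is quadratic in the row sparsity. Here the bound on the slices is derived from the hypotheses of~\cite{PSA19}.

Entrywise comparison of Gram matrices is standard~\cite{vdGB09}, and Ost and Reynaud-Bouret~\cite{ORB20} control Gram matrices of spiking networks through Kalikow decompositions. Our concentration argument is the method of bounding martingale increments by a coupling~\cite{CCKR07}, under a contraction condition of Dobrushin's type~\cite{Dob70}. The lattice and random rounding in Lemma~\ref{lem:score} come from Barron and coauthors~\cite{BHLL08,CB14}, and go back to Maurey. That one value of the penalty serves for all confidence levels was shown for the Lasso in~\cite{BLT18}.

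\medskip
Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results. They are proved in Section~\ref{sec:proof}, using a concentration bound established in Section~\ref{sec:conc}. Section~\ref{sec:disc} is a brief discussion.

\section{Problem Formulation}\label{sec:model}

Let $(x^t)_{t\in\Z}$ take values in $\{0,1\}^N$. Put $\F^t=\sigma(x^m:m\le t)$ and $X^{t-1}=[x^{t-1}\ \cdots\ x^{t-p}]$. For $\Theta\in\R^{N\times N\times p}$, let $\Theta_i\in\R^{N\times p}$ be its $i$th slice, so that $\ip{\Theta_i,X^{t-1}}=\sum_{j,k}\Theta_{ijk}x_j^{t-k}$. In the MBP, for every $t$, the coordinates of $x^t$ are independent given $\F^{t-1}$, with
\begin{equation}\label{eq:model}
\Prob(x_i^t=1\mid\F^{t-1})=f\big(\ip{\Ths_i,X^{t-1}}\big).
\end{equation}
The inverse link $f$ is defined on an interval $I\subseteq\R$, and the true parameter $\Ths$ lies in
\[
\Omega:=\big\{\Theta:\ \ip{\Theta_i,X}\in I\ \text{ for all } i\in[N] \text{ and } X\in\{0,1\}^{N\times p}\big\}.
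\]
The setting of~\cite{PSA19} is $I=\R$, for which $\Omega$ is the whole space. We observe $x^{-p+1},\dots,x^n$.

\paragraph{Notation.} The norms $\norm{\cdot}_1$ and $\norm{\cdot}_F$ are the entrywise $\ell_1$ and $\ell_2$ norms. For a set $S$ of entries, $\Theta_S$ is $\Theta$ with all other entries set to zero. We write
\[
\sigma_s:=\min_{|S|\le s}\norm{\Ths_{S^c}}_1,\qquad d:=N^2p,\qquad r:=\sqrt{(\log d)/n}.
\]

\section{Main Result}\label{sec:main}

With $\phi_{it}(a):=x_i^t\log f(a)+(1-x_i^t)\log(1-f(a))$, the estimator is any solution of
\begin{equation}\label{eq:est}
\Thh\in\operatorname*{argmin}_{\Theta\in\Omega}\ \like(\Theta)+\lambda_n\norm{\Theta}_1,
\qquad
\like(\Theta):=-\frac1n\sum_{t=1}^n\sum_{i=1}^N\phi_{it}\big(\ip{\Theta_i,X^{t-1}}\big).
\end{equation}
We make the two assumptions of~\cite{PSA19}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The process is stationary. Its spectral density $\mathcal X(\omega):=\sum_{m\in\Z}\operatorname{Cov}(x^t,x^{t+m})e^{-\mathrm i\omega m}$ has smallest eigenvalue at least $c_\ell^2>0$ for all $\omega$.
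\item\label{A2} The function $f:I\to[\eps,1-\eps]$, where $0<\eps<\frac12$, is twice differentiable and $L_f$-Lipschitz. The second derivatives of $-\log f$ and $-\log(1-f)$ are at least $c_f>0$.
\end{enumerate}
Set $\nu:=L_f/\eps$ and $\kappa:=c_fc_\ell^2$. The mixing quantities of~\cite{PSA19} are
\[
g_f:=\bigg(\frac{3L_f^2}{2\eps}\sum_{m=1}^p\sum_{i=1}^N\Big(\sum_{j=1}^N\sum_{k=m}^p|\Ths_{ijk}|\Big)^2\bigg)^{1/2},
\qquad
G_f:=8c_f^2\Big[1+\frac{p^2g_f^2}{(1-g_f)^2}\Big].
\]

\begin{theorem}\label{thm:main}
Assume \ref{A1}, \ref{A2} and $g_f<1$. Let $s\ge1$, let $\lambda_n=20\,\nu r$, and suppose that
\[
n\ge 320\,\frac{G_f}{c_f^2c_\ell^6}\,s^3\log d .
\]
Then, with probability at least $1-n^{-1/3}-2d^{-s/c_\ell^2}$, every solution of \eqref{eq:est} satisfies
\[
\norm{\Thh-\Ths}_F^2\le C\bigg[\frac{s\log d}{n}+\sigma_s\sqrt{\frac{\log d}{n}}\bigg],
\qquad C=C_0\max\Big\{\frac{L_f}{\eps c_fc_\ell^2},1\Big\}^2,
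\]
where $C_0$ is a numerical constant.
\end{theorem}

This is \cite[Theorem 3.1]{PSA19} with explicit constants, and with $\sigma_s$ in place of the larger quantity $\sigma_s+\sigma_s^2/s$. It is a special case of the next statement, which is what our argument proves.

\begin{theorem}\label{thm:gen}
Assume \ref{A1}, \ref{A2}, $d\ge2$ and
\begin{equation}\label{eq:contr}
L_f\norm{\Ths_i}_1\le\tfrac23\qquad\text{for all } i\in[N].
\end{equation}
Let $\lambda_n=20\,\nu r$ and $0<u\le\sqrt{n\log d}$, and put
\[
w:=\frac{2\nu^2u}{c_fn},\qquad \delta_n:=\frac{2}{d^2}\exp\Big(-\frac{nc_\ell^4}{72d^2}\Big).
\]
Then, with probability at least $1-2e^{-u}-\delta_n$, every solution of \eqref{eq:est} satisfies, for all $s$,
\begin{equation}\label{eq:bound}
\norm{\Thh-\Ths}_F^2\le\frac{256\,\lambda_n^2s}{\kappa^2}+\frac{32\,\lambda_n\sigma_s}{\kappa}+\frac{16\,w}{\kappa}.
\end{equation}
\end{theorem}

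\subsection{Remarks on Theorems~\ref{thm:main} and~\ref{thm:gen}}

\paragraph{Scaling with $s$ and $p$.} Take $u=2\log d$, which needs only $n\ge4\log d$. For $s$-sparse $\Ths$, the squared error is then $O\big((\nu/\kappa)^2s\log(d)/n\big)$ with probability at least $1-4d^{-2}$. So for fixed $\nu/\kappa$, consistency holds once $n\gg s\log d$. The number of lags enters only through $\log d$.

\paragraph{Assumptions.} We allow an interval $I$ because \ref{A2} cannot hold literally on all of $\R$, where a bounded convex function is constant. The logistic example in~\cite{PSA19} is likewise verified on an interval. Our proof is the same for every $I$ and never uses that $I$ is bounded. Section~\ref{sec:uncon} shows that the bound also covers unconstrained logistic regression.

\section{Proof of the Main Result}\label{sec:proof}

Let $\xi_i^t:=\phi_{it}'(\ip{\Ths_i,X^{t-1}})$, and for a tensor $\Delta$ define
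\[
W(\Delta):=\frac1n\sum_{t=1}^n\sum_{i=1}^N\xi_i^t\ip{\Delta_i,X^{t-1}},
\qquad
Q(\Delta):=\frac1n\sum_{t=1}^n\sum_{i=1}^N\ip{\Delta_i,X^{t-1}}^2 .
\]
Since $-\phi_{it}''\ge c_f$ on $I$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\like(\Ths+\Delta)-\like(\Ths)\ge\frac{c_f}2Q(\Delta)-W(\Delta)\qquad\text{whenever }\Ths+\Delta\in\Omega .
\end{equation}
We bound $W$ from above and $Q$ from below, and then conclude deterministically. Both bounds rest on Hoeffding's lemma~\cite{Hoe63}: if $Y$ has mean zero and lies in an interval of length $b$, then $\E e^{\eta Y}\le e^{\eta^2b^2/8}$ for all real $\eta$. Sections~\ref{sec:score}--\ref{sec:det} and~\ref{sec:conc} work under the hypotheses of Theorem~\ref{thm:gen}.

\subsection{Choice of the regularization parameter}\label{sec:score}

\begin{lemma}\label{lem:score}
With probability at least $1-2e^{-u}$, every tensor $\Delta$ satisfies
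\[
W(\Delta)\le\frac{c_f}4Q(\Delta)+3\nu r\norm{\Delta}_1+w .
\]
\end{lemma}

\begin{proof}
The variable $\xi_i^t$ equals $f'/f$ if $x_i^t=1$ and $-f'/(1-f)$ otherwise. So, given $\F^{t-1}$, the $\xi_i^t$ are independent, centered and bounded by $\nu$ in absolute value. Put $M:=W-\frac{c_f}4Q$ and $\theta:=nc_f/(2\nu^2)$. Hoeffding's lemma, applied at $t=n,\dots,1$ in turn, gives $\E e^{\theta M(D)}\le1$ for each fixed tensor $D$. Summing over the lattice of mesh $h:=6\nu r/c_f$,
\[
\E\sum_{D\in h\Z^d}d^{-3\norm{D}_1/h}\,e^{\theta M(D)}\le\Big(1+\frac2{d^3-1}\Big)^d\le e^{4/7}<2 .
\]
By Markov's inequality, with probability at least $1-2e^{-u}$ every term of the sum is at most $e^u$. This says that
\begin{equation}\label{eq:lattice}
M(D)\le\nu r\norm{D}_1+w\qquad\text{for all }D\in h\Z^d .
\end{equation}

Fix data satisfying \eqref{eq:lattice}, and any $\Delta$. Round the entries of $\Delta$ independently, each to one of its two neighbors in $h\Z$, so that the result $D$ has mean $\E'D=\Delta$. No entry changes sign, so $\E'\norm{D}_1=\norm{\Delta}_1$. The entry $D_{ijk}$ has variance at most $h|\Delta_{ijk}|$ and the data are bits, so $\E'Q(D)\le Q(\Delta)+h\norm{\Delta}_1$. As $W$ is linear,
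\[
M(\Delta)\le\E'M(D)+\frac{c_fh}4\norm{\Delta}_1\le\Big(\nu r+\frac32\nu r\Big)\norm{\Delta}_1+w.\qedhere
\]
\end{proof}

The usual union bound on the entries of $\nabla\like(\Ths)$, as in~\cite{PSA19}, could replace this lemma when $n\le d$. Its failure probability is a fixed negative power of $d$, however, so it does not give the probability in Theorem~\ref{thm:main} for all $n$.

\subsection{Curvature of $\like$}

The following bound is proved in Section~\ref{sec:conc}.

\begin{proposition}\label{prop:design}
With probability at least $1-\delta_n$, every tensor $\Delta$ satisfies
\[
Q(\Delta)\ge\frac{c_\ell^2}2\norm{\Delta}_F^2-9r\sum_{i=1}^N\norm{\Delta_i}_1^2 .
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:gen}}\label{sec:det}

Suppose that the events of Lemma~\ref{lem:score} and Proposition~\ref{prop:design} hold, and let $\Delta:=\Thh-\Ths$. Let $J$ be any union of slices. The objective in \eqref{eq:est} is a sum over slices and $\Omega$ is a product over slices. Hence the objective at $\Ths+\Delta_J$ is at most its value at $\Ths$. By \eqref{eq:taylor} and Lemma~\ref{lem:score},
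\begin{equation}\label{eq:basic}
\frac{c_f}4Q(\Delta_J)\le3\nu r\norm{\Delta_J}_1+w+\lambda_n\big(\norm{\Ths_J}_1-\norm{\Thh_J}_1\big).
\end{equation}
We use this inequality twice.

\paragraph{Step 1: One slice.} Let $J$ be the $i$th slice. Since $Q\ge0$, $3\nu r\le\lambda_n/2$ and $\norm{\Thh_i}_1\ge\norm{\Delta_i}_1-\norm{\Ths_i}_1$, we obtain
\begin{equation}\label{eq:slice}
\norm{\Delta_i}_1\le4\norm{\Ths_i}_1+2w/\lambda_n .
\end{equation}
Averaging the two curvature bounds in \ref{A2} gives
\[
c_f\le f\,(-\log f)''+(1-f)\,(-\log(1-f))''=\frac{(f')^2}{f(1-f)}\le2L_f\nu,
\]
so $\norm{\Ths_i}_1\le4\nu/(3c_f)$ by \eqref{eq:contr}. Also $2w/\lambda_n\le\nu/(5c_f)$, because $u\le nr$. Therefore
\begin{equation}\label{eq:slice2}
\max_i\norm{\Delta_i}_1\le6\nu/c_f .
\end{equation}

\paragraph{Step 2: All slices.} By \eqref{eq:slice2}, Proposition~\ref{prop:design} yields
\[
\frac{c_f}4Q(\Delta)\ge\frac\kappa8\norm{\Delta}_F^2-14\,\nu r\norm{\Delta}_1 .
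\]
If $S$ attains the minimum defining $\sigma_s$, the triangle inequality gives
\[
\norm{\Ths}_1-\norm{\Thh}_1\le\norm{\Delta_S}_1-\norm{\Delta_{S^c}}_1+2\sigma_s\le2\sqrt s\,\norm{\Delta}_F-\norm{\Delta}_1+2\sigma_s .
\]
Insert both bounds in \eqref{eq:basic}, with $J$ the whole tensor. The total coefficient of $\norm{\Delta}_1$ on the right is $17\nu r-\lambda_n<0$, so that term can be dropped:
\[
\frac\kappa8\norm{\Delta}_F^2\le2\lambda_n\sqrt s\,\norm{\Delta}_F+2\lambda_n\sigma_s+w
\le\frac\kappa{16}\norm{\Delta}_F^2+\frac{16\lambda_n^2s}\kappa+2\lambda_n\sigma_s+w .
\]
Rearranging gives \eqref{eq:bound}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

For $d=1$ the stated probability is negative, so let $d\ge2$. Keeping only one term with $m=1$ in the definition of $g_f$ shows that $L_f\norm{\Ths_i}_1\le\sqrt{2\eps/3}<2/3$, which is \eqref{eq:contr}. Note that $c_\ell^2\le\operatorname{Var}(x_1^t)\le1$ and $G_f\ge8c_f^2$. Hence
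\[
n\ge2560\,s^3c_\ell^{-6}\log d\ge12^3c_\ell^{-6},
\]
and we may take $u=sc_\ell^{-2}\log d$ in Theorem~\ref{thm:gen}. Then $2e^{-u}=2d^{-s/c_\ell^2}$. Using $e^{-a}\le1/a$, we also have $\delta_n\le144/(nc_\ell^4)\le n^{-1/3}$. The right side of \eqref{eq:bound} equals
\[
(256\cdot20^2+32)\,(\nu/\kappa)^2\,sr^2+640\,(\nu/\kappa)\,\sigma_sr,
\]
which has the required form. \qed

\subsection{Removing the constraint}\label{sec:uncon}

This subsection is not needed for the two theorems. Suppose that $f$ extends to $\R$ with $-\log f$ and $-\log(1-f)$ convex, and that $I=[-b,b]$ with $b>5\max_i\norm{\Ths_i}_1+2w/\lambda_n$. On the event of Lemma~\ref{lem:score}, \eqref{eq:slice} places every minimizer over the compact set $\Omega$ in its interior. By convexity these points are global minimizers. The set of global minimizers is convex, meets $\Omega$ and avoids its boundary, so it lies in $\Omega$. Thus \eqref{eq:bound} holds for every unconstrained minimizer.

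For example, if $f(a)=1/(1+e^{-a})$, then \eqref{eq:contr} reads $\norm{\Ths_i}_1\le8/3$. We can take $b=14$, provided that $u$ is at most a small numerical multiple of $\sqrt{n\log d}$. The quantities $\eps$, $c_f$ and $L_f$ are then numerical constants.

\section{Concentration of $Q$}\label{sec:conc}

We first treat a single entry of the Gram matrix.

\begin{lemma}\label{lem:entry}
Fix $j,j'\in[N]$ and $k,k'\in[p]$, and let $Z:=\sum_{t=1}^nx_j^{t-k}x_{j'}^{t-k'}$. For all $\gamma>0$,
\[
\Prob\big(|Z-\E Z|>n\gamma\big)\le2e^{-n\gamma^2/18}.
\]
\end{lemma}

\begin{proof}
Take two histories $x$ and $y$ up to time $m$. Continue both according to \eqref{eq:model} with the same independent uniform variables $U_i^t$, setting a bit to $1$ when $U_i^t$ is below its firing probability. Let $\pi_i^t$ be the probability that $x_i^t\ne y_i^t$. For $t>m$, this is the expected absolute difference of the two firing probabilities, so
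\begin{equation}\label{eq:rec}
\pi_i^t\le L_f\sum_{l=1}^N\sum_{q=1}^p|\Ths_{ilq}|\,\pi_l^{t-q}.
\end{equation}
By \eqref{eq:contr} and induction, $\pi_i^t\le(2/3)^{(t-m)/p}$ for $t>m$, whatever the two histories. Consequently $Z_m:=\E[Z\mid\F^m]$ tends to $\E Z$ uniformly as $m\to-\infty$.

Now suppose that the histories differ only at time $m$. Define
\[
a_i(\tau):=0\ \ (\tau<0),\qquad a_i(0):=1,\qquad a_i(\tau):=L_f\sum_{l,q}|\Ths_{ilq}|\,a_l(\tau-q)\ \ (\tau\ge1).
\]
By \eqref{eq:rec} and induction, $\pi_i^t\le a_i(t-m)$ for all $t$. Summing the recursion shows that $A_T:=\max_i\sum_{\tau\le T}a_i(\tau)$ satisfies $A_T\le1+\frac23A_T$. Hence $\sum_\tau a_i(\tau)\le3$ for every $i$.

Two products of bits can differ only if one of the factors differs. So, given $\F^{m-1}$, changing $x^m$ changes $Z_m$ by at most
\[
b_m:=\sum_{t=1}^n\big[a_j(t-k-m)+a_{j'}(t-k'-m)\big].
\]
That is, $Z_m-Z_{m-1}$ is conditionally centered and lies in an interval of length $b_m$. We have $b_m\le6$ and $\sum_mb_m\le6n$, so $\sum_mb_m^2\le36n$. Since $Z_n=Z$, Hoeffding's lemma gives $\E e^{\eta(Z-Z_m)}\le e^{9n\eta^2/2}$ for all $m\le n$. Let $m\to-\infty$ and apply Markov's inequality with $\eta=\pm\gamma/9$.
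\end{proof}

\subsection{Proof of Proposition~\ref{prop:design}}

Let $v\in\R^{N\times p}$ have columns $v_1,\dots,v_p$, and put $V(\omega):=\sum_kv_ke^{-\mathrm i\omega k}$. By Fourier inversion, \ref{A1} and Parseval's identity (cf.~\cite{BM15}),
\[
\E\ip{v,X^{t-1}}^2\ge\operatorname{Var}\ip{v,X^{t-1}}=\frac1{2\pi}\int_{-\pi}^\pi V(\omega)^{\mathrm H}\mathcal X(\omega)V(\omega)\,d\omega\ge c_\ell^2\norm{v}_F^2 .
\]
Apply Lemma~\ref{lem:entry} with $\gamma:=9r+c_\ell^2/(2d)$ to all choices of $(j,k,j',k')$, of which there are at most $d^2$. Since $n\gamma^2/18\ge4\log d+nc_\ell^4/(72d^2)$, the total failure probability is at most $\delta_n$. Outside this event, every $v$ satisfies
\[
\frac1n\sum_{t=1}^n\ip{v,X^{t-1}}^2\ge c_\ell^2\norm{v}_F^2-\gamma\norm{v}_1^2\ge\frac{c_\ell^2}2\norm{v}_F^2-9r\norm{v}_1^2,
\]
where we used $\norm{v}_1^2\le d\norm{v}_F^2$. Take $v=\Delta_i$ and sum over $i$. \qed

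\section{Discussion}\label{sec:disc}

Condition \eqref{eq:contr} does two jobs in the proof. It keeps the expected number of times that a perturbation reaches any one coordinate below a constant, which gives concentration. It also keeps each slice of the estimator bounded, which lets the penalty absorb the error in the Gram matrix. Together these facts replace the mixing, covering and cone arguments of~\cite{PSA19}.

Pandit et al.\ suggested reaching a sample complexity linear in $s$ through a sharper concentration inequality for $Q$, which would give RSC at that sample size. We obtain the linear sample complexity without proving either statement. Their question about concentration remains of interest for models whose slices are not bounded in $\ell_1$.

\end{document}
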